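\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\whp}{\textsf{whp}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Sharp conditions for a discontinuous phase transition in the threshold-$\theta\geq 2$ contact process on random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nam proved that the discrete-time threshold-$\theta\geq2$ contact process on a random graph with degree distribution $\mu$ has a discontinuous phase transition if all degrees are at least $\theta+2$ and all moments of $\mu$ are finite. We sharpen both hypotheses. For every $\mu$ with finite variance, we show that (i) the process survives for an exponentially long time at some $p<1$ if and only if $\mu$ satisfies the Janson--{\L}uczak condition for a $(\theta+1)$-core; (ii) there is an $\ep>0$, independent of $p$, such that every infection of density at most $\ep$ dies out in time $O(\log n)$. The criterion in (i) answers a question of Nam, and it extends to every $\mu$ with finite mean apart from one explicit law. No weaker moment condition implies (ii). We also locate the tail at which sparse infections become viable: if $\P(D\geq k)\sim ck^{-2}$, they die out in subexponential time when $c<(\theta-1)\E D/2$, and they can survive for an exponentially long time when $c>(\theta-1)\E D/2$.
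\end{abstract}

\section{Introduction}

Fix an integer $\theta\geq2$ and $p\in(0,1)$. The discrete-time threshold-$\theta$ contact process on a graph $G=(V,E)$ is a Markov chain $(X_t)$ on the subsets of $V$. The vertices in $X_t$ are called infected and the others healthy. Given $X_t$, the vertices are updated independently by the following rules.
\begin{itemize}
\item A vertex with at least $\theta$ neighbors in $X_t$ belongs to $X_{t+1}$ with probability $p$.
\item Every other vertex is healthy at time $t+1$.
\end{itemize}

Since infected vertices must cooperate, one expects that a sparse infection cannot sustain itself, so that long-lived states appear with a jump in density as $p$ increases. Fontes and Schonmann \cite{fs} proved this for the continuous-time process on regular trees of large degree. Chatterjee and Durrett \cite{cd} proved it in discrete time on random regular graphs and regular trees of degree at least $\theta+2$.

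For the random graph $G_n\sim\mathcal G(n,\mu)$ with a general degree distribution (see Section \ref{sec:def}), the strongest result we know is due to Nam \cite{nam}. He assumed that $D\sim\mu$ is at least $\theta+2$ and has finite moments of all orders. He showed that the process then survives for time $e^{\Theta(n)}$ when $p$ is close to $1$, and that for every $p<1$ it dies out in time $O(\log n)$ from any density below some $\ep(p)>0$. He also gave a version in which the degree bound is replaced by the existence of a $(\theta+2)$-core. He noted that such a core is not necessary for long survival, and asked for a necessary and sufficient condition \cite[Question 1]{nam}.

To state the answer, let $d=\E D\in(0,\infty)$, let $\P(D^*=k)=k\mu(k)/d$, and put
\[
Q=D^*-1,\qquad f(h)=\P\big(\Bin(Q,h)\geq\theta\big),\quad h\in[0,1].
\]
The relevant condition is
\begin{equation}\label{C}
f(h)>h\quad\text{for some }h\in(0,1). \tag{C}
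\end{equation}
Since $dhf(h)=\E[\Bin(D,h);\,\Bin(D,h)\geq\theta+1]$, this is the condition of Janson and {\L}uczak \cite{jl} for a $(\theta+1)$-core of linear size. When it holds, set
\[
\hat h=\sup\{h:f(h)>h\},\qquad \rho=\P\big(\Bin(D,\hat h)\geq\theta+1\big).
\]

\begin{theorem}\label{thm:main}
Let $\theta\geq2$ and $0<\E D^2<\infty$. The threshold-$\theta$ contact process on $G_n\sim\mathcal G(n,\mu)$ has the following properties.
\begin{enumerate}
\item If \eqref{C} holds, then for every $\eta>0$ there are $p_1<1$ and $\ep_1,\gamma_1>0$ such that, for $p\geq p_1$ and $|X_0|\geq(1-\ep_1)n$, \whp{} $|X_t|\geq(\rho-\eta)n$ for all $t\leq e^{\gamma_1n}$.

If \eqref{C} fails, then for all $p<1$, $\gamma>0$ and $X_0$, \whp{} the process dies out by time $e^{\gamma n}$.
\item There is $\ep_2>0$, not depending on $p$, such that for all $p<1$ and $|X_0|\leq\ep_2n$, \whp{} the process dies out by time $\lceil26(1-p)^{-2}\log n\rceil$.
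\end{enumerate}
\end{theorem}

Here \whp{} means with probability tending to $1$. For statements about the process, it means that $G_n$ belongs \whp{} to a set of graphs on which the statement has probability $1-o(1)$, uniformly over the permitted initial states. In particular $X_0$ may depend on $G_n$.

If $D\geq\theta+2$, then $1-f(h)=O((1-h)^2)$, so \eqref{C} holds and $\rho=1$. In this case we recover Nam's theorem with two moments in place of all of them (see also Remark \ref{rem:nam}). For $\theta=2$ and $\mu=r\delta_3+(1-r)\delta_4$, an example raised in \cite{nam}, condition \eqref{C} reads $r<4/7$. The intuition behind the criterion is as follows.

\medskip
\noindent$\blacktriangleright$ \textit{One-way flow of infection.} Locally $G_n$ looks like a tree with offspring law $Q$. Let the infection move only toward the root. If the children of a vertex are infected independently with probability $h$, the vertex is infected next with probability $pf(h)$. Thus \eqref{C} says that this flow sustains itself for $p$ near $1$. A vertex carrying the flow uses $\theta$ incoming edges and one outgoing edge, which accounts for the number $\theta+1$.

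\medskip
\noindent$\blacktriangleright$ \textit{Permanent recovery.} Infection also moves back and forth along edges. However, a vertex of the tree that is not the root of an infinite $\theta$-ary subtree lies in a finite set which, once healthy, stays healthy. If $f(h)<h$ on $(0,1]$, almost every vertex is of this kind. The delicate cases are those where $f$ touches the diagonal. One of them is the random $(\theta+1)$-regular graph, for which Nam \cite{nam} proved extinction in polynomial time.

\subsection{Results for more general random graphs}

The criterion for long survival needs no second moment.

\begin{theorem}\label{thm:mean}
Let $0<\E D<\infty$. The first assertion of Theorem \ref{thm:main}-1 holds. So does the second, provided that $f$ is not the identity function.
\end{theorem}

The proviso excludes a single law of $Q$. Indeed,
\begin{equation}\label{eq:fprime}
f'(h)=\E\Big[Q\tbinom{Q-1}{\theta-1}h^{\theta-1}(1-h)^{Q-\theta};\,Q\geq\theta\Big]=\frac\theta h\,\P\big(\Bin(Q,h)=\theta\big),
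\end{equation}
and expanding $f'(h)/h^{\theta-1}$ in powers of $1-h$ shows that $f$ is the identity exactly when $\P(Q=k)=\frac{\theta-1}{k(k-1)}$ for all $k\geq\theta$. This law is known from bootstrap percolation on trees \cite{bghjp}. When $\E D=\infty$ there is no exponentially long survival at all (Remark \ref{rem:inf}).

The fate of sparse infections is governed by
\[
\kappa=\limsup_{h\downarrow0}\frac{f(h)}{h}.
\]

\begin{theorem}\label{thm:tail}
Let $0<\E D<\infty$.
\begin{enumerate}
\item If $\kappa<1$, there is $\ep_2>0$ with the following property. For all $p<1$ and $\eta,\gamma>0$ there is a constant $T$ such that, \whp{} over $G_n$, every $X_0$ with $|X_0|\leq\ep_2n$ gives $\E|X_T|\leq\eta n$, and \whp{} the process dies out by time $e^{\gamma n}$.
\item If $\kappa>1$, there is $p_2<1$ with the following property. For all $p>p_2$ and $\ep>0$ there are $\gamma>0$ and an initial set of at most $\ep n$ vertices from which \whp{} the process survives until time $e^{\gamma n}$. If $\kappa=\infty$, one can take $p_2=0$.
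\end{enumerate}
\end{theorem}

The number $\kappa$ depends on the tail of $\mu$. We have $f(h)\leq\E\min\{1,(Qh)^2\}$, and $f(1/k)\geq c_\theta\P(Q\geq k)$ for $k\geq\theta$, where $c_\theta=\inf_{k\geq\theta}\P(\Bin(k,1/k)\geq\theta)>0$. Hence $\kappa=0$ if $\E D^2<\infty$, and $\kappa<\infty$ if and only if $\sup_kk^2\P(D\geq k)<\infty$. In the latter case there is a constant $L$ with
\begin{equation}\label{eq:tail}
\P(D^*\geq k)\leq L/k,\qquad \E[(D^*)^2;\,D^*<k]\leq Lk\qquad\text{for all }k>0.
\end{equation}
For a power law $\P(D\geq k)\sim ck^{-\alpha}$, we get $\kappa=0$ if $\alpha>2$ and $\kappa=\infty$ if $1<\alpha<2$. If $\alpha=2$, then
\[
\kappa=\frac{2c}{d}\int_0^\infty u^{-2}\,\P(\mathrm{Pois}(u)\geq\theta)\,du=\frac{2c}{(\theta-1)d}.
\]
The second moment in Theorem \ref{thm:main}-2 is optimal among moment conditions. Given $0\leq\phi(k)=o(k^2)$, choose $k_i\geq4^i$ with $\phi(k_i)\leq4^{-i}k_i^2$, and put mass proportional to $2^i/k_i^2$ at $k_i$. Then $\E\phi(D)<\infty$ and $\kappa=\infty$.

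Let $p_c$ be the infimum of those $p<1$ for which, for some $\gamma>0$, the process with $X_0=V$ survives until time $e^{\gamma n}$ \whp. Put $p_c=1$ if there is no such $p$.

\begin{corollary}\label{cor:disc}
Suppose that $\kappa<1$. Then $p_c\geq\ep_2>0$, and $p_c<1$ if and only if \eqref{C} holds. For every $p\in(p_c,1)$ there is $\gamma>0$ such that, starting from $X_0=V$, \whp{} $|X_t|>\ep_2n$ for all $t\leq e^{\gamma n}$. If instead $\kappa=\infty$, then $p_c=0$.
\end{corollary}

Theorem \ref{thm:main} also holds for the Erd\H{o}s--R\'enyi graph of mean degree $d$, with $\mu=\mathrm{Pois}(d)$ (see Section \ref{sec:def}). There \eqref{C} becomes
\[
d>d_{\theta+1}:=\min_{u>0}\frac{u}{\P(\mathrm{Pois}(u)\geq\theta)}.
\]
Thus the transition exists, and is discontinuous, exactly when $d>d_{\theta+1}$, while \cite{nam} requires $d>d_{\theta+2}$. For $\theta=2$ these constants are about $3.35$ and $5.15$.

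Finally, let $\mathcal T$ be the Galton--Watson tree in which the root has $D$ children and every other vertex has an independent number of children distributed as $Q$. Let $\varrho_t(p)$ be the probability, averaged over $\mathcal T$, that the root is infected at time $t$ when all vertices are infected initially. Let $\varrho(p)$ be its decreasing limit. The next result is an averaged form of \cite[Question 2]{nam}.

\begin{corollary}\label{cor:tree}
If $\kappa<1$ and \eqref{C} holds, there is $p_{\mathcal T}\in(0,1)$ such that $\varrho(p)=0$ for $p<p_{\mathcal T}$ and $\varrho(p_{\mathcal T})\geq\ep_2$.
\end{corollary}

\subsection{Discussion and further problems}

Our results leave the following cases open. All of them have infinite variance.

\medskip
\noindent\textbf{Question 1.} What happens to sparse infections when $\kappa=1$? How long does the process survive when $f$ is the identity?

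\medskip
\noindent\textbf{Question 2.} When $\kappa<1$ and $\E D^2=\infty$, we prove extinction only in time $e^{o(n)}$. What is the true order?

\subsection{Main techniques}

The arguments in \cite{cd,nam} show that a single step of the dynamics shrinks a small infected set or a small healthy set. Under our hypotheses a single step need not do so, and we follow the process over many steps.

For long survival we find a $(\theta+1)$-core of bounded degree in which the vertices of degree exactly $\theta+1$ form a subcritical graph. Every small healthy set in this core is eroded in a bounded number of steps. Subcriticality of this kind is familiar from the study of random cores \cite{am,sato}.

For extinction we use \emph{forts}, a notion from bootstrap percolation on trees \cite{bpp,bghjp}. The healthy cycles in Nam's treatment of $(\theta+1)$-regular graphs are examples. With finite variance, small sets are so sparse that a fixed fraction of their vertices lie in forts of size at most two. The sparsity estimate is in the spirit of a lemma in \cite{jl}, which assumes an exponential moment. With infinite variance we exclude small approximate cores by an induction over scales of the degree. That the tail $k^{-2}$ is the borderline for bootstrap percolation from small random sets is known from \cite{af,fkkm}; here we need the exact constant, and we must handle all small sets at once.

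When $f$ touches the diagonal, the recursion $h\mapsto f(h)$ stalls. We push it through by keeping a very small random set of vertices healthy, and we show that the time this takes does not depend on how small the set is.

\subsection{Definition of the random graph $\mathcal G(n,\mu)$}\label{sec:def}

Take i.i.d.\ degrees $D_v\sim\mu$, $v\in V=\{1,\dots,n\}$, conditioned on $\ell=\sum_vD_v$ being even, and match the $\ell$ half-edges uniformly at random. Neighbors are counted with multiplicity: $e(v,W)$ is the number of half-edges at $v$ whose partner is at a vertex of $W$. With i.i.d.\ Bernoulli$(p)$ variables $\omega_t(v)$, the process is
\[
X_{t+1}=\{v:\ e(v,X_t)\geq\theta,\ \omega_{t+1}(v)=1\}.
\]
It is monotone in $X_0$, in $p$ and in the graph.

By the law of large numbers and the subsequence principle, we may treat the degrees as deterministic. We use only that their empirical law tends to $\mu$, that $\ell/n\to d$, and that $\frac1n\sum_vD_v^2\to\E D^2$ when this is finite. In the last case the graph is simple with probability bounded away from $0$ \cite{janson}. So the results transfer to uniform simple graphs with such degrees, and hence to Erd\H{o}s--R\'enyi graphs.

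We use \emph{local convergence} \cite[Theorem 4.1]{vdh}: for fixed $r$, the empirical law of the balls of radius $r$ in $G_n$ converges in probability to the law of the ball of radius $r$ about the root of $\mathcal T$. This remains true if the vertices carry i.i.d.\ labels.

Write $V_K=\{v:D_v\geq K\}$. We write $o_\delta(1)$ for a quantity whose upper limit as $n\to\infty$ tends to $0$ with $\delta$. There are $e^{o_\delta(1)n}$ sets of at most $\delta n$ vertices, and each has total degree $o_\delta(1)n$. We omit integer parts where they do not matter.

\subsection{Organization}

Section \ref{sec:structure} contains the estimates on the random graph. Section \ref{sec:dyn} proves long survival, Theorem \ref{thm:main}-2, Theorem \ref{thm:tail} and the corollaries. Section \ref{sec:nec} proves that \eqref{C} is necessary, which completes Theorems \ref{thm:main} and \ref{thm:mean}.

\section{Structural analysis of random graphs}\label{sec:structure}

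Call $S\subseteq V$ \emph{closed} if $e(v,S)<\theta$ for all $v\notin S$. Let $[W]$ be the smallest closed set containing $W$. It is obtained from $W$ by repeatedly adding a vertex with at least $\theta$ edges to the current set. We prove three propositions.

\begin{proposition}\label{prop:sparse}
If $\E D^2<\infty$, there is $\ep_0>0$ such that \whp{} every $S$ with $|S|\leq\ep_0n$ spans at most $1.1|S|$ edges.
\end{proposition}

\begin{proposition}\label{prop:small}
Suppose that $\kappa<1$.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $\ep>0$ such that \whp{} $|[W]|\leq\eta n$ whenever $|W|\leq\ep n$.
\item[(b)] There is $\ep_0>0$ such that for every $\ep>0$ there is $\delta>0$ for which, \whp, every $S$ with $\ep n\leq|S|\leq\ep_0n$ contains more than $\delta n$ vertices with $e(v,S)\leq\theta$.
\end{enumerate}
\end{proposition}

A \emph{profile} is a finite vector $s=(s_k)_{\theta+1\leq k\leq\Delta}$ with $s_k\geq0$ and $\sum_ks_k\leq1$. A degree sequence with $\ell$ half-edges \emph{dominates} $s$ if it has at least $s_k\ell/k$ vertices of degree $k$, for each $k$. Put
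\[
g_s(h)=\sum_ks_k\P(\Bin(k-1,h)\geq\theta),\qquad \rho_s(h)=\sum_k\frac{s_k}k\P(\Bin(k,h)\geq\theta+1).
\]

\begin{proposition}\label{prop:core}
Suppose that $g_s(h_*)>h_*$ for some $h_*\in(0,1)$, and let $\eta>0$. There are $\ep_0>0$ and numbers $\delta(\ep)>0$, depending only on $s,h_*,\eta$, such that the following holds as $\ell\to\infty$. A configuration model whose degrees dominate $s$ has \whp{} an induced subgraph $H$ with maximum degree at most $\Delta$ and at least $(\rho_s(h_*)-\eta)\ell$ vertices. Moreover, for each $\ep\in(0,\ep_0)$, \whp{} every $U\subseteq H$ with $\ep\ell\leq|U|\leq\ep_0\ell$ contains more than $\delta(\ep)\ell$ vertices with $e(v,H\setminus U)\geq\theta$.
\end{proposition}

We will use the probability $\pi_m$ that $2m$ given half-edges are matched among themselves. With $x^2=2m/\ell$,
\begin{equation}\label{eq:pi}
\pi_m=\frac{\binom{\ell/2}{m}}{\binom{\ell}{2m}}\leq\binom{\ell/2}{m}^{-1}\leq\min\Big\{x^{2m},\ \ell\,x^{2m}e^{-(1-x^2)m}\Big\}.
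\end{equation}
The second bound in the minimum follows from $\binom Nm(\frac mN)^m(1-\frac mN)^{N-m}\geq\frac1{N+1}$.

\subsection{The cut-off line algorithm}

We use Kim's algorithm \cite{kim}; see also \cite{jl,nam}. Give each half-edge an independent uniform mark in $[0,1]$. At each step, \emph{choose} an unmatched half-edge by a rule that looks only at the pairs formed so far. Match it to the other unmatched half-edge with the largest mark. Let $y_j$ be the mark of this partner at step $j$, with $y_0=1$. Let $Y_v(y)$ be the number of marks below $y$ at $v$, so that the $Y_v(y)\sim\Bin(D_v,y)$ are independent.

\begin{lemma}\label{lem:cut}
The matching is uniform and independent of $(y_j)$. The law of $(y_j)$ depends only on $\ell$, and $\max_j|y_j^2-(1-2j/\ell)|\to0$ in probability. If no half-edge at $v$ is chosen in the first $j$ steps, then exactly $Y_v(y_j)$ half-edges at $v$ are unmatched after these steps.
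\end{lemma}

\begin{proof}
Given the pairs and heights up to step $j$, the unmatched marks are i.i.d.\ uniform on $[0,y_j]$. Thus the next partner is uniform and independent of $y_{j+1}/y_j$, which is the maximum of $\ell-2j-1$ uniform variables. This gives the independence. It also gives $-\log y_j=\sum_{i<j}E_i/(\ell-2i-1)$ with i.i.d.\ standard exponentials $E_i$. For fixed $2j/\ell<1$, this sum has mean $-\frac12\log(1-2j/\ell)+o(1)$ and variance $o(1)$. Uniformity in $j$ follows from monotonicity. The last assertion holds because partners are taken in decreasing order of their marks.
\end{proof}

Below, some vertices will be \emph{active}. We choose half-edges at active vertices for as long as possible. When none is left the exploration \emph{stops}, and the matching is completed by an arbitrary rule.

One such exploration is \emph{peeling}. For $Z\subseteq U\subseteq V$, let $\Core_Z(U)$ be the largest set $C$ with $Z\subseteq C\subseteq U$ and $e(v,C)\geq\theta+1$ for all $v\in C\setminus Z$. Let $N_Z(U)$ be twice the number of edges it spans. Activate the vertices outside $U$ at the start, and activate a vertex of $U\setminus Z$ once it has at most $\theta$ unmatched half-edges. When this exploration stops, the inactive vertices form $\Core_Z(U)$, and exactly $N_Z(U)$ half-edges are unmatched.

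\subsection{Proof of Proposition \ref{prop:sparse}}

If the statement fails, take a minimal subgraph on at most $\ep_0n$ vertices with more than $1.1$ times as many edges as vertices. It has minimum degree at least $2$ and $m\leq3\ep_0n$ edges. So its $2m$ half-edges are matched among themselves and occupy at most $m/1.1$ vertices, with at least two at each. Let $I_m$ be the expected number of sets of $2m$ half-edges with these properties.

Let $\psi(u)=e^u-1-u$, $\lambda\geq1$ and $x=\lambda\sqrt{2m/\ell}$. Give weight $x$ to each half-edge of the set and weight $\lambda^{-2}$ to each occupied vertex. By \eqref{eq:pi},
\[
I_m\leq\Big(\frac{2m}\ell\Big)^mx^{-2m}\lambda^{2m/1.1}\prod_v\big(1+\lambda^{-2}\psi(D_vx)\big)=\lambda^{-2m/11}\prod_v\big(1+\lambda^{-2}\psi(D_vx)\big).
\]
The logarithm of $1+\lambda^{-2}\psi(u)$ is at most $\lambda^{-2}u^2$ for $u\leq1$, and at most $u\leq u^2$ for $u>1$. Hence the logarithm of the product is at most
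\[
\frac{2m}\ell\Big(\sum_vD_v^2+\lambda^2\sum_{v:D_v>1/x}D_v^2\Big).
\]
The first sum is at most $B\ell$ for a constant $B$. By convergence of the second moments, the second term in the parentheses is at most $\ell$ when $x\leq x_0(\lambda)$ and $n$ is large. In that case
\[
I_m\leq\big(e^{2B+2}\lambda^{-2/11}\big)^m.
\]
Choosing $\lambda$ large and then $\ep_0$ small gives $I_m\leq2^{-m}$ for all $m\leq3\ep_0n$. For fixed $m$, the bound applies with any $\lambda$ once $n$ is large, so $I_m\to0$. By dominated convergence, $\sum_{m\leq3\ep_0n}I_m\to0$. \qed

\subsection{Proof of Proposition \ref{prop:small}}

\noindent\textit{Part (a).} Choose $x\in(0,1)$ with $f(x)<x$ and $dx\leq\eta/4$. By continuity there is $y<1-x$ with $y(1-f(1-y))>(1-x)^2$. Put
\[
\zeta_v=Y_v(y)\one\{D_v-Y_v(y)<\theta,\ D_v\leq\Delta\}.
\]
For $D_v\leq\Delta$ we have $\E\zeta_v=D_vy\,\P(\Bin(D_v-1,1-y)<\theta)$. So we can fix $\Delta$ and $\beta>0$ such that $\sum_v\E\zeta_v\geq((1-x)^2+2\beta)\ell$ for large $n$.

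Fix $W$ with $|W|\leq\ep n$. Activate $W$, and activate any other vertex once $\theta$ of its half-edges are matched. When this exploration stops, the active set is $[W]$. Let $j=\lceil\ell(1-(1-x)^2)/2\rceil\leq x\ell+1$. If it stops within $j$ steps, then $|[W]|\leq|W|+j\leq\eta n$ for small $\ep$.

Suppose it does not, and that $y_j\geq y$. A vertex outside $W$ with fewer than $\theta$ marks in $[y,1]$ is inactive after $j$ steps, so its half-edges with marks below $y$ are unmatched. Therefore
\[
\sum_v\zeta_v\leq\ell-2j+\Delta|W|\leq((1-x)^2+\beta)\ell
\]
if $\ep$ is small. By Hoeffding's inequality this has probability at most $e^{-cn}$, where $c>0$ does not depend on $\ep$. By Lemma \ref{lem:cut}, the event $y_j\geq y$ is independent of the graph and has probability at least $1/2$. Thus $\P(|[W]|>\eta n)\leq2e^{-cn}$. A union bound over the $e^{o_\ep(1)n}$ sets $W$ proves (a).

\medskip
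\noindent\textit{Part (b).} Choose $\beta,h_0\in(0,1/2)$ with $(1+\beta)^2f(h)\leq(1-2\beta)h$ for all $h\leq h_0$.

\smallskip
\textit{Step 1: an exponential moment.} There is $\tau\in(0,1]$ such that, for all $k$, all $h\leq1/2$, $Y\sim\Bin(k,h)$ and $\xi=Y\one\{Y\geq\theta+1\}$,
\begin{equation}\label{eq:mgf}
\log\E e^{\tau\xi}\leq(1+\beta)\tau\,\E\xi.
\end{equation}
To see this, fix a large $M$. If $kh\geq M$, the left side is at most $kh(e^\tau-1)$, while $\E\xi\geq kh-\theta\geq(1-\theta/M)kh$. If $kh<M$, then $\P(Y=i+1)\leq\frac{2M}{i+1}\P(Y=i)$, so $\E[\xi^2e^\xi]\leq C_M\E\xi$. The left side is then at most $\E e^{\tau\xi}-1\leq(\tau+C_M\tau^2)\E\xi$. In both cases \eqref{eq:mgf} holds for small $\tau$.

Also, if $kh\leq1$, then
\begin{equation}\label{eq:three}
\E[e^{\tau\xi};\,\xi>0]\leq\sum_{i\geq3}\frac{(ekh)^i}{i!}\leq16(kh)^3\leq16(kh)^3\,\E e^{\tau\xi}.
\end{equation}

\smallskip
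\textit{Step 2: the basic estimate.} Let $N\leq h_0^2\ell/2$ be even, with $N/\ell$ bounded away from $0$, and put $h=\sqrt{(1+\beta)N/\ell}\leq h_0$. Fix $Z\subseteq U$ and $W\subseteq U\setminus Z$, with $D_vh\leq1$ for all $v\in W$. We claim that, for $c=\beta\tau$ and large $n$,
\begin{equation}\label{eq:basic}
\P\big(N_Z(U)=N,\ W\subseteq\Core_Z(U)\big)\leq2e^{-cN+\theta|Z|}\prod_{v\in W}16(D_vh)^3.
\end{equation}
On the event in question, peeling stops at step $j=(\ell-N)/2$. The event $y_j\leq h$ is independent of it and has probability at least $1/2$. Let $\xi_v=Y_v(h)\one\{Y_v(h)\geq\theta+1\}$. If both events occur, then $\xi_v>0$ for all $v\in W$, and $N\leq\theta|Z|+\sum_v\xi_v$. Moreover,
\[
(1+\beta)\sum_v\E\xi_v=(1+\beta)\ell h\big(f(h)+o(1)\big)\leq(1-\beta)N.
\]
Now \eqref{eq:basic} follows from Markov's inequality applied to $e^{\tau\sum_v\xi_v}\prod_{v\in W}\one\{\xi_v>0\}$, together with \eqref{eq:mgf} and \eqref{eq:three}.

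\smallskip
\textit{Step 3: a forbidden range at each scale.} With $L$ as in \eqref{eq:tail}, fix $\sigma\in(0,1/2]$ such that $64L\sqrt{2\sigma}\leq c/2$. Let $K\geq1/h_0$ be fixed. We claim that if $\delta$ is small enough, then \whp{} there are no $Z$ and $W\subseteq V\setminus(V_K\cup Z)$ such that $|Z|\leq\delta n$ and, for $U=V_K\cup Z\cup W$,
\begin{equation}\label{eq:gap}
W\subseteq\Core_Z(U)\qquad\text{and}\qquad\frac{\sigma\ell}{4K^2}\leq N_Z(U)\leq\frac{\sigma\ell}{K^2}.
\end{equation}
For $N$ in this range we have $N\leq h_0^2\ell/2$ and $Kh\leq\sqrt{2\sigma}\leq1$. By \eqref{eq:tail}, the sum over all $W$ of the product in \eqref{eq:basic} is at most
\[
\prod_{v:D_v<K}\big(1+16(D_vh)^3\big)\leq\exp(32LKh^3\ell)\leq\exp(64L\sqrt{2\sigma}\,N)\leq e^{cN/2}.
\]
Summing over $Z$ and $N$ gives a total of at most $\exp(-c\sigma\ell/(8K^2)+o_\delta(1)n)$, which proves the claim.

\smallskip
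\textit{Step 4: induction over scales.} Fix $K_0\geq1/h_0$ such that $V_{K_0}$ has total degree at most $h_0^2\ell/4$. If $\ep_0$ is small, every $S$ with $|S|\leq\ep_0n$ also has total degree at most $h_0^2\ell/4$. Apply \eqref{eq:basic} with $W=\emptyset$, and sum over $N$ and over the $e^{o_{\ep_0}(1)n}$ pairs $Z\subseteq S$. For small $\ep_0$ we find that \whp
\begin{equation}\label{eq:start}
N_Z(V_{K_0}\cup S)\leq\sigma\ell/K_0^2\qquad\text{for all }Z\subseteq S\text{ with }|S|\leq\ep_0n.
\end{equation}
This fixes $\ep_0$.

Given $\ep$, put $K_i=2^iK_0$, and fix $I$ with $\sigma\ell/K_I^2<\ep n$ for large $n$. Take $\delta\leq\ep/2$ so small that Step 3 applies to $K_0,\dots,K_I$. Suppose that $\ep n\leq|S|\leq\ep_0n$ and that $Z=\{v\in S:e(v,S)\leq\theta\}$ has at most $\delta n$ elements.

Then $S\subseteq\Core_Z(V_K\cup S)$ for all $K$. Hence $N_i=N_Z(V_{K_i}\cup S)$ is at least $(\theta+1)|S\setminus Z|\geq\ep n$, and it is nonincreasing in $i$. If $N_i\leq\sigma\ell/K_i^2$, then Step 3 with $W=S\setminus(V_{K_i}\cup Z)$ gives
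\[
N_{i+1}\leq N_i<\frac{\sigma\ell}{4K_i^2}=\frac{\sigma\ell}{K_{i+1}^2}.
\]
Starting from \eqref{eq:start}, we reach $N_I<\ep n$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:core}}

The polynomial $g_s(h)/h$ is not constant, so it has finitely many critical values. Choose $a<1$ close to $1$ such that $1/a$ is not one of them and $g=ag_s$ satisfies $g(h_*)>h_*$. Since $g(1)<1$, the largest fixed point $y_*$ of $g$ in $[0,1]$ lies in $(h_*,1)$. By the choice of $a$, we have $g'(y_*)<1$.

Let $U_0$ consist of $\lfloor as_k\ell/k\rfloor$ vertices of degree $k$ for each $k$, and let $H=\Core_\emptyset(U_0)$. We find the degrees of $H$ as in \cite{jl}. After $j$ steps of peeling, the inactive vertices are those $v\in U_0$ with $Y_v(y_j)\geq\theta+1$. By the Glivenko--Cantelli theorem and Lemma \ref{lem:cut}, they carry $\ell(y_jg(y_j)+o(1))$ of the $\ell(y_j^2+o(1))$ unmatched half-edges, uniformly in $j$. The first count never exceeds the second, and peeling stops when they are equal. We have $g(y)<y$ on $(y_*,1]$ and $g(y)>y$ just below $y_*$. So peeling stops at height $y_*+o(1)$ \whp.

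Thus $H$ has $\ell_H=(y_*^2+o(1))\ell$ half-edges and $(a\rho_s(y_*)+o(1))\ell$ vertices, which is enough if $a$ is close to $1$. The number $n_{\theta+1}$ of its vertices of degree $\theta+1$ satisfies
\[
\frac{\theta(\theta+1)n_{\theta+1}}{\ell_H}\to\frac{\theta(\theta+1)}{y_*^2}\sum_k\frac{as_k}k\P(\Bin(k,y_*)=\theta+1)=\frac{\theta}{y_*}\sum_kas_k\P(\Bin(k-1,y_*)=\theta)=g'(y_*).
\]
Fix $\lambda\in(g'(y_*),1)$ and condition on the exploration. The half-edges of $H$ are still uniformly matched, and \whp{} $\theta(\theta+1)n_{\theta+1}\leq\lambda\ell_H$.

Suppose that $\ep\ell\leq|U|\leq\ep_0\ell$ and that at most $\delta\ell\leq\ep\ell/2$ vertices of $U$ have $e(v,H\setminus U)\geq\theta$. Every other $v\in U$ has $e(v,U)\geq\deg_H(v)-\theta+1$. This is at least $2$, and it is at least $3$ unless $\deg_H(v)=\theta+1$. So $U$ spans $m$ edges with $\ep\ell/2\leq m\leq\Delta\ep_0\ell/2$.

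Put $x^2=2m/\ell_H$, which is small if $\ep_0$ is small. There are $e^{o_\delta(1)\ell}$ ways to choose the exceptional vertices and their half-edges. Giving weight $x$ to each half-edge, we see that the number of possibilities for the $2m$ half-edges spanned by $U$ is at most
\[
e^{o_\delta(1)\ell}x^{-2m}\exp\Big(n_{\theta+1}\tbinom{\theta+1}2x^2+2^\Delta x^3\ell_H\Big)\leq e^{o_\delta(1)\ell}x^{-2m}\exp\big((\lambda+2^{\Delta+1}x)m\big).
\]
By \eqref{eq:pi}, the probability that one of them is matched within itself is at most
\[
\exp\big(o_\delta(1)\ell-(1-\lambda-x^2-2^{\Delta+1}x)m\big).
\]
Choose $\ep_0$ so that $x^2+2^{\Delta+1}x\leq(1-\lambda)/2$, and then $\delta=\delta(\ep)$ small. The sum over $m\geq\ep\ell/2$ tends to $0$. \qed

\section{Discontinuous phase transitions on random graphs}\label{sec:dyn}

\subsection{Forts}

If $X_t$ lies in a closed set, so does $X_{t+1}$. In particular $[X_t]$ is nonincreasing. A \emph{fort} of $S$ is a set $F\subseteq S$ with $e(v,S\setminus F)<\theta$ for all $v\in F$. If $S$ is closed, then so is $S\setminus F$.

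\begin{lemma}\label{lem:fort}
Let $X_0\subseteq S$ with $S$ closed. If $v$ lies in a fort $F$ of $S$ with $|F|\leq M$, then $\P(v\in[X_t])\leq(1-(1-p)^M)^t$.
\end{lemma}

\begin{proof}
If $\omega_r$ vanishes on $F$ for some $1\leq r\leq t$, then $X_r$ lies in the closed set $S\setminus F$.
\end{proof}

Given $S\subseteq V$, put $S_0=S$ and $S_{t+1}=\{v\in S_t:e(v,S_t)\geq\theta+1\}$. Let $\langle S_t\rangle$ be the closure of $S_t$ in the induced graph $G[S]$. It equals $[S_t]$ when $S$ is closed. In a rooted tree, call a vertex \emph{$0$-good} if it is in $S$, and \emph{$(r+1)$-good} if it is in $S$ and has at least $\theta$ children that are $r$-good. An $(r+1)$-good vertex is also $r$-good.

\begin{lemma}\label{lem:tree}
Let $v\in S$ and $t\geq1$. Suppose that the ball of radius $2t$ about $v$ is a tree, and root it at $v$.
\begin{enumerate}
\item[(a)] If $v$ is not $t$-good, then $v\notin\langle S_t\rangle$, and $v$ lies in a connected fort of $S$ whose vertices at depth $j$ satisfy $j<t$ and are not $(t-j)$-good.
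\item[(b)] If $v$ has $\theta+1$ children that are $(t-1)$-good, then $v\in S_t$.
\item[(c)] If $v$ is $2t$-good, then $v\in\langle S_t\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F$ be the component of $v$ among the vertices of $S$ that have some depth $j\leq t$ and are not $(t-j)$-good. Such a vertex has $j<t$. If $u\in F$ has depth $j$, then its parent (if any) is in $F$. Its children in $S\setminus F$ are $(t-j-1)$-good, so there are fewer than $\theta$ of them. Thus $F$ is a fort of $S$.

By induction on $r$, a vertex that is not $r$-good is not in $S_r$: if it is in $S$, it has at most $\theta-1$ children and one parent in $S_{r-1}$. Hence $S\setminus F$ contains $S_t$. It is closed in $G[S]$, so $v\notin\langle S_t\rangle$.

(b), (c) Suppose that $u$ lies in a subtree of $G[S]$ in which every vertex at distance less than $t$ from $u$ has degree at least $\theta+1$. Then $u\in S_t$, by induction on $t$. This gives (b). It also shows that the vertices at depth $t$ in a $\theta$-ary tree of height $2t$ in $G[S]$ belong to $S_t$, which gives (c).
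\end{proof}

\subsection{Long survival}

\begin{proposition}\label{prop:surv}
In the setting of Proposition \ref{prop:core} there are $p_1<1$ and $\ep_1,\gamma>0$, depending only on $s,h_*,\eta$, with the following property. If $p\geq p_1$ and at most $\ep_1\ell$ vertices are initially healthy, then \whp{} $|X_t|\geq(\rho_s(h_*)-3\eta)\ell$ for all $t\leq e^{\gamma\ell}$.
\end{proposition}

\begin{proof}
By monotonicity we may take $p=p_1$ and run the process on $H$ alone. Let $Z_t$ be the healthy set, and put $\Phi(Z)=\{v\in H:e(v,H\setminus Z)<\theta\}$. Then $Z_{t+1}$ is the union of $\Phi(Z_t)$ and $\{v:\omega_{t+1}(v)=0\}$. Fix $0<\ep<\min\{\eta,\ep_0\}$ and $0<\ep_1<\min\{\ep,\delta(\ep)\}$, and suppose that $|Z_0|\leq\ep_1\ell$.

Starting from $U=Z_0$, add vertices of $\Phi(U)\setminus U$ to $U$ one at a time, until we reach a set $\bar Z$ with $\Phi(\bar Z)\subseteq\bar Z$. At every stage, the only vertices of $U$ that can have $e(v,H\setminus U)\geq\theta$ are those of $Z_0$. By Proposition \ref{prop:core}, $|U|$ never reaches $\ep\ell$, so $|\bar Z|<\ep\ell$.

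The sets $\Phi^t(\bar Z)$ decrease. By the same proposition, they lose more than $\delta(\ep_1/2)\ell$ vertices per step while their size is at least $\ep_1\ell/2$. So for $R=\lceil1/\delta(\ep_1/2)\rceil$,
\[
|\Phi^t(Z_0)|<\ep\ell\quad\text{for all }t,\qquad|\Phi^R(Z_0)|<\ep_1\ell/2.
\]
For $t\leq R$, every vertex of $Z_t\setminus\Phi^t(Z_0)$ is within distance $R$ of a vertex $u$ with $\omega_r(u)=0$ for some $1\leq r\leq R$. Choose $p_1$ with $2(1-p_1)R\Delta^{R+1}\leq\ep_1/2$. With probability at least $1-e^{-c\ell}$, for some $c>0$, each of the $R$ steps has at most $2(1-p_1)\ell$ such vertices $u$. In that case $|Z_t|\leq2\ep\ell$ for $t\leq R$, and $|Z_R|\leq\ep_1\ell$. Repeat this argument $e^{c\ell/2}$ times.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorems \ref{thm:main}-1 and \ref{thm:mean}]
Choose $h_*$ close to $\hat h$ with $f(h_*)>h_*$. Put $s_k=(1-\beta)\P(D^*=k)$ for $\theta+1\leq k\leq\Delta$. The degrees of $G_n$ dominate $s$ for large $n$. If $\beta>0$ is small and $\Delta$ is large, then $g_s(h_*)>h_*$ and $d\rho_s(h_*)>\rho-\eta/2$. Apply Proposition \ref{prop:surv} with $\eta/(7d)$ in place of $\eta$.
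\end{proof}

\begin{remark}\label{rem:nam}
In \cite{nam} the same constant bounds the initial and the later density of healthy vertices. For $D\geq\theta+2$ and $\E D^2<\infty$, this form follows from Proposition \ref{prop:sparse}. Let $|Z|=\ep n$ with $\ep\leq\ep_0/2$. A vertex with $e(v,V\setminus Z)<\theta$ has $e(v,Z)\geq3$. Suppose there are $k_1$ such vertices in $Z$ and $k_2$ outside, with $k_1+k_2=3\ep n/4$. Together with $Z$ they span at least $1.5k_1+3k_2>1.1(\ep n+k_2)$ edges, which is impossible. So for $p\geq1-\ep/8$, the bound $|X_t|\geq(1-\ep)n$ is preserved at each step, except with exponentially small probability.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}-2}

Work on the event of Proposition \ref{prop:sparse}, and put $\ep_2=\ep_0/3$. Let $0<|X_0|\leq\ep_2n$. In forming $[X_0]$, each added vertex brings at least two edges. If $2|X_0|$ vertices were added, we would have $3|X_0|$ vertices spanning at least $4|X_0|$ edges, which is impossible. So $|[X_t]|\leq\ep_0n$ for all $t$.

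Let $S=[X_t]$, and take degrees in $G[S]$. Let $a$ count the vertices that have degree at most $1$, or have degree $2$ and a neighbor of degree $2$ (possibly through a loop). Each of them lies in a fort of $S$ with at most two vertices. Let $b$ count the remaining vertices of degree $2$. Let $c$ count the vertices of degree at least $3$, and let $q$ be their total degree. Then
\[
2b\leq a+q,\qquad3c\leq q,\qquad2b+q\leq\tfrac{11}5|S|.
\]
Therefore
\[
\tfrac{12}5(|S|-a)=\tfrac{12}5(b+c)\leq2b+\tfrac15(a+q)+\tfrac45q\leq\tfrac{11}5|S|+\tfrac15a,
\]
that is, $a\geq|S|/13$. By Lemma \ref{lem:fort},
\[
\E\big[\,|[X_{t+1}]|\ \big|\ X_t\big]\leq\Big(1-\frac{(1-p)^2}{13}\Big)|[X_t]|.
\]
Hence $\P(X_t\neq\emptyset)\leq ne^{-(1-p)^2t/13}$, which is at most $1/n$ for $t\geq26(1-p)^{-2}\log n$. \qed

\subsection{Proof of Theorem \ref{thm:tail}-1}

Take $\ep_0$ from Proposition \ref{prop:small}(b). By part (a) there is $\ep_2>0$ such that $S=[X_0]$ has at most $\ep_0n$ vertices whenever $|X_0|\leq\ep_2n$.

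Given $\eta$, take $\ep$ from part (a) and then $\delta$ from part (b). The sets $S_t$ lose more than $\delta n$ vertices per step while $|S_t|\geq\ep n$. So for $t=\lceil1/\delta\rceil$ we have $|S_t|<\ep n$, and hence $|[S_t]|\leq\eta n$.

By local convergence there is $M$ such that \whp, for all but $\eta n$ vertices, the ball of radius $4t$ is a tree with at most $M$ vertices. Such a vertex in $S\setminus[S_t]$ is not $2t$-good, by Lemma \ref{lem:tree}(c). By Lemma \ref{lem:tree}(a) it lies in a fort of $S$ with at most $M$ vertices. Lemma \ref{lem:fort} now gives a constant $T$ such that $\E|[X_T]|\leq3\eta n$, for every initial set contained in $S$. Since $\eta$ is arbitrary, this proves the first claim.

With probability at least $1/2$ we have $|[X_T]|\leq6\eta n$. So the process dies within $T+1$ steps with probability at least $\frac12(1-p)^{6\eta n}$. It never leaves $S$, so this trial can be repeated. Taking $\eta$ small in terms of $p$ and $\gamma$ proves the second claim. \qed

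\subsection{Proof of Theorem \ref{thm:tail}-2}

In both cases below the initial set is $V_K$ for a large constant $K$, so it has at most $\ep n$ vertices.

\medskip
\noindent\textit{The case $\kappa=\infty$.} We use an expansion argument as in \cite{cd}. Given $p>0$, choose a large $K\geq2\theta$ such that $c=K^2\P(D\geq K)/d$ satisfies $cp\geq1000\theta$. Let $N=|V_K|$. We claim that \whp, for every $W\subseteq V_K$ with $|W|=\lceil pN/4\rceil$, at least $N/2$ vertices of $V_K$ have $e(v,W)\geq\theta$. Otherwise there are such a $W$ and a set $U\subseteq V_K\setminus W$ with $|U|=\lceil N/5\rceil$ that are joined by fewer than $\theta|U|$ edges.

Fix $W$ and $U$, and reveal the partners of $\lfloor K|W|/2\rfloor$ unmatched half-edges at $W$, one at a time. While fewer than $\theta|U|$ partners lie at $U$, the next one does so with probability at least $K|U|/(2\ell)$. The corresponding binomial variable has mean at least $cpN/100\geq2\theta|U|$. So the probability for this pair is at most $e^{-cpN/800}\leq5^{-N}$. There are at most $4^N$ pairs, which proves the claim.

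Consequently, if $|X_t\cap V_K|\geq pN/4$, the same holds at time $t+1$ with probability at least $1-e^{-pN/16}$. Since $N$ is of order $n$, the process survives for an exponentially long time.

\medskip
\noindent\textit{The case $1<\kappa<\infty$.} Take $\beta>0$ and $h_i\downarrow0$ with $f(h_i)\geq(1+2\beta)h_i$. With $L$ as in \eqref{eq:tail}, put
\[
a=\frac{\beta}{2L},\qquad K_i=\lceil a/h_i\rceil,\qquad q_i=\P(D^*\geq K_i),\qquad x_i=h_i/q_i.
\]
For large $i$, the event $D^*<K_i$ contributes at most $LK_ih_i^2\leq\beta h_i$ to $f(h_i)$. Let $Q_i$ have the law of $\Bin(Q,q_i)$ conditioned on $D^*\geq K_i$. Then $a/L\leq x_i\leq1/(1+\beta)$ and
\[
\P(\Bin(Q_i,x_i)\geq\theta)=\frac{\P(\Bin(Q,h_i)\geq\theta,\ D^*\geq K_i)}{q_i}\geq(1+\beta)x_i.
\]
The $Q_i$ are tight, since \eqref{eq:tail} and Markov's inequality give
\[
\P(Q_i\geq M)\leq\frac{\P(D^*\geq\sqrt M/q_i)}{q_i}+\frac1{\sqrt M}\leq\frac{L+1}{\sqrt M}.
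\]
Pass to a subsequence along which $Q_i$ converges in law to some $Q_\infty$ and $x_i\to x\in(0,1)$. Then $\P(\Bin(Q_\infty,x)\geq\theta)>x$. So the profile $s_k=(1-\beta')\P(Q_\infty=k-1)$, $\theta+1\leq k\leq\Delta$, satisfies $g_s(x)>x$ for small $\beta'>0$ and large $\Delta$.

Given its degrees, $G_n[V_{K_i}]$ is a configuration model. By local convergence it has $(q_i^2+o(1))\ell$ half-edges, and the fraction of them at vertices of degree $k$ tends to $\P(Q_i=k-1)$. Thus, for every large fixed $i$, its degrees dominate $s$ \whp. Apply Proposition \ref{prop:surv} to this graph with $\eta<\rho_s(x)/3$. The resulting $p_1$ does not depend on $i$, so we may take $p_2=p_1$. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
If $p<\ep_2$, then $|X_1|\leq\ep_2n$ \whp. So $p_c\geq\ep_2$ by Theorem \ref{thm:tail}-1. The criterion for $p_c<1$ is Theorem \ref{thm:mean}, since $f$ is not the identity when $\kappa<1$.

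For $p>p_c$, the process survives until time $e^{3\gamma n}$ \whp, for some $\gamma>0$. If $|X_t|\leq\ep_2n$ at some time $t\leq e^{\gamma n}$, then by the strong Markov property and Theorem \ref{thm:tail}-1 it dies within $e^{\gamma n}$ further steps \whp. So this event has probability $o(1)$. The last statement follows from Theorem \ref{thm:tail}-2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tree}]
For $X_0=V$ and fixed $t$, local convergence gives $|X_t|/n\to\varrho_t(p)$ in probability. If $\varrho(p)<\ep_2$, then $|X_t|\leq\ep_2n$ \whp{} for some $t$. Theorem \ref{thm:tail}-1 then gives $\varrho(p)\leq\eta$ for every $\eta>0$. So $\varrho$ takes no value in $(0,\ep_2)$.

We have $\varrho(p)\leq p$, and $\varrho(p)>0$ for $p$ near $1$ by Theorem \ref{thm:mean}. Finally, $\varrho$ is nondecreasing and is an infimum of continuous functions, so it is right-continuous. Take $p_{\mathcal T}=\inf\{p:\varrho(p)>0\}$.
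\end{proof}

\section{Necessity of the core condition}\label{sec:nec}

We now prove the second assertion of Theorems \ref{thm:main}-1 and \ref{thm:mean}. Assume that $f(h)\leq h$ on $[0,1]$ and that $f$ is not the identity. The latter is automatic when $\E D^2<\infty$. Fix $p<1$. We show that for arbitrarily small $\eta_0>0$ there are constants $T_*$ and $c_*>0$ such that, \whp{} over $G_n$,
\begin{equation}\label{eq:goal}
\P(X_{T_*}=\emptyset\mid X_0=V)\geq c_*(1-p)^{(4+3d)\eta_0n}.
\end{equation}
By monotonicity this trial can be repeated from any state, so \eqref{eq:goal} implies the assertion.

If $\varphi$ is the generating function of $Q$, then $f(h)=1-\sum_{j<\theta}h^j\varphi^{(j)}(1-h)/j!$. So $f$ extends analytically to $(0,2)$, and it has finitely many fixed points $z_1>\dots>z_J$ in $[\eta_0,1]$, where $J\geq0$. We may assume that $\eta_0$ is not one of them. Put $z_{J+1}=\eta_0$ and $\eta=\eta_0/(J+1)$. Since $f(h)\leq h$, for $i\leq J$ we have $f'(z_i)=1$ if $z_i<1$, and $f'(1)\geq1$ if $z_1=1$.

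Let $0<\delta<x<\eta_0$ be small. Let $A$ contain each vertex independently with probability $\delta$, and put $S=V\setminus A$. Goodness refers to this set $S$, and closures and forts are taken in $G_n[S]$. The sets $C_t=\langle S_t\rangle$ are closed and decreasing, with $C_0=S$. The radii below do not depend on $n$, so we may disregard the $o(n)$ vertices whose relevant balls are not trees. When we call a vertex of $G_n$ good, we take it as the root.

A non-root vertex of $\mathcal T$ is $t$-good with probability $h_t$, where
\[
h_0=1-\delta,\qquad h_{t+1}=(1-\delta)f(h_t).
\]
This sequence decreases to $0$. The root is $t$-good with probability $(1-\delta)\P(\Bin(D,h_{t-1})\geq\theta)$. Define $b_0=0$ and
\[
a_i=\min\{t\geq1:h_{t-1}\leq z_i+x\}\quad(1\leq i\leq J+1),\qquad b_i=\min\{t\geq1:h_{t-1}\leq z_i-x\}\quad(1\leq i\leq J).
\]
We use two facts about these times.
\begin{enumerate}
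\item[(F1)] For fixed $R$ and $1\leq i\leq J$, we have $h_t\to z_i$ as $x\to0$, uniformly in $\delta<x$ and $a_i-1\leq t\leq b_i+R$. This follows from $h_{b_i-2}>z_i-x$ and the continuity of $f$. In particular $b_i<a_{i+1}$ for small $x$.
\item[(F2)] The number of $t$ for which $h_t$ lies in a given compact set without fixed points of $f$ is bounded uniformly in $\delta$, because $h-f(h)$ is bounded below there. In particular, for fixed $x$, the differences $a_{i+1}-b_i$ are bounded uniformly in $\delta$.
\end{enumerate}
The time $b_i-a_i$ spent near a fixed point is not bounded as $\delta\to0$. The first lemma shows that this stretch can be skipped by healing few vertices.

\begin{lemma}\label{lem:jump}
If $x$ is small enough, then for all $\delta<x$ and $1\leq i\leq J$, \whp{} at most $\eta n$ vertices are $a_i$-good and lie outside $C_{b_i}$.
\end{lemma}

\begin{proof}
Write $z,a,b$ for $z_i,a_i,b_i$. By local convergence it suffices to find a local event in $\mathcal T$, of probability greater than $1-\eta$, on which the root is in $C_b$ or is not $a$-good.

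If $z=1$, then $Q\geq\theta$ almost surely, so $D=0$ or $D\geq\theta+1$. By (F1), with probability tending to $1$ as $x\to0$, a non-isolated root is in $S$ and has $\theta+1$ children that are $(b-1)$-good. It is then in $S_b$ by Lemma \ref{lem:tree}(b).

Let $z<1$ and fix $R$. By (F1), the probability that the root is $a$-good but not $(b+R)$-good tends to $0$ as $x\to0$. If the root is $(b+R)$-good, explore downward as follows. A vertex reached at depth $j<R$ is $(b+R-j)$-good. If more than $\theta$ of its children are $(b+R-j-1)$-good, then it is in $S_b$ by Lemma \ref{lem:tree}(b), and we stop there. Otherwise it has exactly $\theta$ such children, and we move to all of them. If depth $R$ is not reached, the root is in $C_b$.

Below the root, this exploration is a branching process in which a vertex has either $\theta$ children or none. By (F1) and \eqref{eq:fprime}, the probability of the first case, with $r=b+R-j-1$, is
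\[
\frac{(1-\delta)\P(\Bin(Q,h_r)=\theta)}{h_{r+1}}\longrightarrow\frac{f'(z)}\theta=\frac1\theta\qquad\text{as }x\to0.
\]
The limiting process is critical and nondegenerate, so it dies out. Choose $R$ large and then $x$ small.
\end{proof}

Fix such an $x$. The second lemma shows that the stretches between fixed points are crossed by forts of bounded size.

\begin{lemma}\label{lem:wait}
There is $M$, not depending on $\delta$, such that for $0\leq i\leq J$, \whp{} all but $\eta n$ of the vertices of $C_{b_i}$ that are not $a_{i+1}$-good lie in a fort of $C_{b_i}$ with at most $M$ vertices.
\end{lemma}

\begin{proof}
Put $t=b_i$, $t'=a_{i+1}$ and $j_0=t'-t\geq1$. Let $v\in C_t$ be a vertex that is not $t'$-good. Intersect the fort given by Lemma \ref{lem:tree}(a) with $C_t$, and let $F$ be the component of $v$. Then $F$ is a fort of $C_t$. Balls of fixed radius in $\mathcal T$ are finite. So it suffices to bound the depth of $F$, uniformly in $\delta$, outside a local event of arbitrarily small probability. If $i=0$, the depth is less than $j_0$, which is bounded by (F2).

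Let $i\geq1$, and suppose that $F$ contains a downward path $u_0,\dots,u_k$ with $u_0$ at depth $j_0$. Then $k<t$, and $u_j$ is not $(t-j)$-good. So $u_j$ has at most $\theta-1$ children that are $(t-j-1)$-good. On the other hand $u_j\in C_t$. By Lemma \ref{lem:tree}(a), applied with $u_j$ as the root, at least $\theta-1$ of its children are $(t-1)$-good. Therefore the path has these two properties:
\begin{itemize}
\item for each $j<k$, among the children of $u_j$ other than $u_{j+1}$, exactly $\theta-1$ are $(t-1)$-good and the rest are not $(t-j-1)$-good;
\item $u_k$ is not $(t-k)$-good.
\end{itemize}
These conditions concern disjoint subtrees. By \eqref{eq:fprime}, the expected number of such paths from a given non-root vertex of $\mathcal T$ is
\begin{equation}\label{eq:paths}
(1-h_{t-k})\prod_{r=t-k}^{t-1}f'(h_r)\Big(\frac{h_{t-1}}{h_r}\Big)^{\theta-1}.
\end{equation}

Let $\chi(h)=f'(h)(1-h)/(1-f(h))$. This function extends continuously to $[\eta_0,1]$, and $\chi(z_1)=\dots=\chi(z_J)=1$. If $z_1=1$, this uses $f'(1)\geq1$. Since $1-f(h_r)\leq1-h_{r+1}$, we have $f'(h_r)\leq\chi(h_r)(1-h_{r+1})/(1-h_r)$. The product telescopes, and \eqref{eq:paths} is at most
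\[
\prod_{r=t-k}^{t-1}\chi(h_r)\Big(\frac{z_i-x}{h_r}\Big)^{\theta-1},
\]
where we used $h_{t-1}\leq z_i-x$. There are neighborhoods of $z_1,\dots,z_i$ and a constant $c>0$, not depending on $\delta$, such that each factor with $h_r$ in one of these neighborhoods is at most $1-c$. All the $h_r$ lie in $[z_{i+1}+x,1]$. So the other factors are bounded, and by (F2) so is their number. Hence \eqref{eq:paths} is at most $C(1-c)^k$, uniformly in $\delta$.

Finally, $j_0$ is bounded by (F2). So the number of vertices at depth $j_0$ is tight, and given the tree up to that depth, their subtrees are independent. Thus the probability that such a path exists tends to $0$ as $k\to\infty$, uniformly in $\delta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Choose $T$ with $(1-(1-p)^M)^T\leq\eta/2$, and put $T_*=(J+1)(T+1)+1$. Only now choose $\delta<x$, so small that $2\delta T_*\leq\eta_0$. \textsf{Whp} over $G_n$, there is a set $A$ with $|A|\leq2\delta n$ for which the conclusions of both lemmas hold and at most $3d\eta_0n$ vertices are $a_{J+1}$-good. For the last point, the root of $\mathcal T$ is $a_{J+1}$-good with probability at most $d(\eta_0+x)\leq2d\eta_0$. Fix such an $A$.

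With probability at least $(1-p)^{\eta_0n}$, we have $\omega_t(v)=0$ for all $v\in A$ and $1\leq t\leq T_*$. Condition on this event. Then $X_1\subseteq C_0$, and from time $1$ on we observe the process on $G_n[S]$.

Suppose that at some time the infected set lies in $C_{b_i}$, and wait $T$ steps. By Lemmas \ref{lem:fort} and \ref{lem:wait} and Markov's inequality, with probability at least $1/2$ the closure of the infected set then contains at most $2\eta n$ vertices that are not $a_{i+1}$-good.

If $i<J$, this closure has at most $3\eta n$ vertices outside $C_{b_{i+1}}$, by Lemma \ref{lem:jump}. With probability at least $(1-p)^{3\eta n}$, all of them are healthy after the next step, and the infected set lies in $C_{b_{i+1}}$. If $i=J$, the closure has at most $(2\eta+3d\eta_0)n$ vertices in total. The next step ends the process with probability at least $(1-p)^{(2\eta+3d\eta_0)n}$.

Multiplying these bounds over $i=0,\dots,J$ gives \eqref{eq:goal} with $c_*=2^{-J-1}$.
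\end{proof}

\begin{remark}\label{rem:inf}
If $\E D=\infty$, the process dies out in time $e^{o(n)}$ for every $p<1$. Indeed $\ell/n\to\infty$, so for each $K$ only $o(n)$ edges join two vertices of degree at most $K$. Hence, for every $\eta>0$, \whp{} some set of $\eta n$ vertices meets every edge. If this set is healthy at two consecutive times, the process is extinct. From any state, this happens in the next two steps with probability at least $(1-p)^{2\eta n}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{am} D. Achlioptas and M. Molloy. The solution space geometry of random linear equations. \emph{Random Structures Algorithms} 46 (2015).

\bibitem{af} H. Amini and N. Fountoulakis. Bootstrap percolation in power-law random graphs. \emph{J. Stat. Phys.} 155 (2014). arXiv:1111.1339.

\bibitem{bpp} J. Balogh, Y. Peres and G. Pete. Bootstrap percolation on infinite trees and non-amenable groups. \emph{Combin. Probab. Comput.} 15 (2006).

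\bibitem{bghjp} B. Bollob\'as, K. Gunderson, C. Holmgren, S. Janson and M. Przykucki. Bootstrap percolation on Galton--Watson trees. \emph{Electron. J. Probab.} 19 (2014). arXiv:1304.2260.

\bibitem{cd} S. Chatterjee and R. Durrett. A first order phase transition in the threshold $\theta\geq2$ contact process on random $r$-regular graphs and $r$-trees. \emph{Stochastic Process. Appl.} 123 (2013), 561--578.

\bibitem{fs} L. R. Fontes and R. H. Schonmann. Threshold $\theta\geq2$ contact processes on homogeneous trees. \emph{Probab. Theory Related Fields} 141 (2008), 513--541.

\bibitem{fkkm} N. Fountoulakis, M. Kang, C. Koch and T. Makai. A phase transition regarding the evolution of bootstrap processes in inhomogeneous random graphs. \emph{Ann. Appl. Probab.} 28 (2018). arXiv:1609.08892.

\bibitem{vdh} R. van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

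\bibitem{janson} S. Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18 (2009).

\bibitem{jl} S. Janson and M. J. {\L}uczak. A simple solution to the $k$-core problem. \emph{Random Structures Algorithms} 30 (2007). arXiv:math/0508453.

\bibitem{kim} J. H. Kim. Poisson cloning model for random graphs. In \emph{Proceedings of the International Congress of Mathematicians}, Vol.\ III, 2006.

\bibitem{nam} D. Nam. A discontinuous phase transition in the threshold-$\theta\geq2$ contact process on random graphs. arXiv:1907.05005, 2019.

\bibitem{sato} C. M. Sato. On the robustness of random $k$-cores. \emph{European J. Combin.} 41 (2014). arXiv:1203.2209.

\end{thebibliography}
\end{document}
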